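\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{hipo}[teor]{Hypothesis}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mr}{\mathfrak r}
\newcommand{\wit}{\widetilde}
\newcommand{\n}[1]{\|#1\|_\infty}

\begin{document}
\title[Concave scalar equations: a short proof]
{Attractor-repeller pairs and critical transitions for concave scalar
equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, N\'u\~nez and Obaya proved that the extreme bounded solutions of a concave
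coercive Carath\'eodory equation $x'=f(t,x)$ are uniformly separated exactly when
they form an attractor-repeller pair of hyperbolic solutions. On this theorem they
built rigorous criteria of tracking and tipping for $x'=f(t,x-\G(t))$. We give a
short, self-contained proof of the theorem and of the criteria. Hyperbolicity is
obtained by integrating one inequality for the distance between two solutions, and
the criteria are cases of one comparison statement. No skewproduct flow, ergodic
theorem, fixed point theorem or discretization is needed. The argument also gives
explicit constants, and it extends the criteria for continuous transitions from
quadratic to general concave equations.
\end{abstract}
\maketitle

\section{Introduction}
A system whose parameters drift from one value to another may follow its stable
state all the way, or it may lose that state although no frozen value of the
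parameters is a bifurcation point. These two behaviors are known as tracking and
tipping \cite{apw,awvc}. If the equations of the remote past and future depend on
time, the stable state is a hyperbolic solution instead of an equilibrium. This
situation was studied for scalar quadratic equations in \cite{lnor,lno1}, and for
concave Carath\'eodory equations by Longo, N\'u\~nez and Obaya in \cite{lno}.

The theory of \cite{lno} has two parts. The first is a structure theorem,
\cite[Theorem~3.4]{lno}: the largest and smallest bounded solutions of $x'=f(t,x)$
are uniformly separated if and only if they are hyperbolic, and then they govern
the global dynamics. It leads to a saddle-node bifurcation diagram and to a
classification of the transition equations $x'=f(t,x-\G(t))$. The second part,
which is the goal of that paper, consists of criteria of tracking and tipping:
Theorems 5.4 and 5.10 for piecewise constant transitions, and Theorems 6.7, 6.8
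and 6.9 for continuous transitions and quadratic $f$. Since the criteria rest on
the structure theorem, we prove both parts, at full strength. Apart from standard
real analysis, we use only existence, uniqueness and continuation of solutions
\cite[Chapter 2]{cole}.

In \cite{lno}, the structure theorem is obtained by compactifying the equation in
a weak topology, constructing a skewproduct flow over the resulting hull, and
adapting to this flow the long proof of \cite[Theorem 3.5]{lnor}. Persistence of
hyperbolic solutions comes from a contraction argument. The continuous criteria
are reached by discretizing $\G$, expanding the solutions in the step size and
passing to the limit. The later treatment of Due\~nas, N\'u\~nez and Obaya
\cite{dno} also works on the hull, by means of ergodic measures and Lyapunov
exponents. It needs more regularity in $t$ but only concavity in measure, a
hypothesis which we do not try to cover. For a recent application of the results
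of \cite{lno}, see \cite{belu}.

Two observations replace these tools. First, if $y<z$ are bounded solutions and
$w:=z-y$, strict concavity provides $\delta>0$ with
\begin{equation}\label{1.key}
 f_x(t,z)+\delta w\;\le\;\frac{w'}{w}\;\le\;f_x(t,y)-\delta w\,.
\end{equation}
If $\inf w>0$, the middle term has a bounded primitive, so that one integration
yields both exponential dichotomies. Second, the converse implication, the
bifurcation diagram, the persistence and the criteria all follow by comparison
with explicit lower or upper solutions. If these are allowed to jump, piecewise
constant and continuous transitions can be handled together.

Several ingredients are known. Comparing $f_x$ with a difference quotient of two
solutions is classical for Riccati equations and for periodic problems; see
\cite{mawhin,tineo} for earlier work on periodic and on separated bounded
solutions. The quantity $f_x(t,z)-w'/w$, written with divided differences, is
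central in \cite{dno}, which is the closest precedent of \eqref{1.key} that we
know. Here it is bounded pointwise, instead of being averaged over the hull.
Lemmas \ref{2.comp} and \ref{2.extreme} are versions of the comparison theorem of
\cite{olop} and of \cite[Theorem 3.1]{lno}. The convex combinations of the
attractor and the repeller, the substitution $x-\G$, and the study of the
transition equation as a perturbation of its limits on half-lines are taken from
\cite{lnor,lno1,lno}.

Let us describe the contents. Section \ref{2.sec} contains the structure theorem
(Theorem \ref{2.main}), with explicit constants and with no loss in the rate of
attraction, and the bifurcation diagram (Theorem \ref{2.bif}). Section \ref{3.sec}
deals with the transition equation. In Section \ref{4.sec}, we prove a single
criterion (Theorem \ref{4.main}) and read those of \cite{lno} from it.

\section{General properties of concave coercive equations}\label{2.sec}
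We work with the scalar equation
\begin{equation}\label{2.ecu}
 x'=f(t,x)\,,
\end{equation}
where $f\colon\R^2\to\R$ is Borel measurable, is $C^1$ in $x$, and satisfies:
\begin{itemize}
\item[\bf H1] for each compact interval $J$ there is $M>0$ with $|f|\le M$ and
$|f_x|\le M$ on $\R\times J$;
\item[\bf H2] for each compact interval $J$ there are $0<\delta\le L$ with
\[
 2\delta\,(z-y)\le f_x(t,y)-f_x(t,z)\le 2L\,(z-y)
 \quad\text{for $t\in\R$ and $y\le z$ in $J$};
\]
\item[\bf H3] $f(t,x)\to-\infty$ as $|x|\to\infty$, uniformly in $t$.
\end{itemize}
Conditions {\bf f1}--{\bf f7} of \cite{lno} imply these properties for $t$ outside
a Borel null set. Replacing $f(t,\cdot)$ on that set by $f(t_0,\cdot)$, with $t_0$
outside it, changes no solution. So the setting of \cite{lno} is covered.

Solutions are locally absolutely continuous, relations involving their derivatives
are understood almost everywhere, and $x(t,s,x_0)$ is the maximal solution with
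value $x_0$ at time $s$. A {\em bounded solution\/} is one defined and bounded on
$\R$. Such a solution $b$ is {\em hyperbolic}, with {\em dichotomy pair\/}
$(k,\beta)$, $k\ge1$, $\beta>0$, if
\[
 \exp\int_s^t f_x(l,b(l))\,dl\le k\,e^{-\beta|t-s|}
\]
either for all $t\ge s$ ($b$ is {\em attractive\/}) or for all $t\le s$ ($b$ is
{\em repulsive\/}). The two cases exclude each other.

We omit $t$ in the notation of the divided difference
\[
 f[x,y]:=\int_0^1 f_x\big(t,(1-\theta)x+\theta y\big)\,d\theta\,.
\]
It is symmetric, $f[x,x]=f_x(t,x)$, and $f(t,y)-f(t,x)=f[x,y]\,(y-x)$. Hence, any
two solutions $y$ and $z$ satisfy
\begin{equation}\label{2.dif}
 (z-y)'=f[y,z]\,(z-y)\,.
\end{equation}
Integration of {\bf H2} with respect to $\theta$ gives
\begin{equation}\label{2.conc}
 \delta\,(z-y)\le f[x,y]-f[x,z]\le L\,(z-y)
 \quad\text{for $x,y,z\in J$ with $y\le z$}\,.
\end{equation}
Taking $x=\nu z+(1-\nu)y$ with $\nu\in[0,1]$ and multiplying by
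$\nu(1-\nu)(z-y)$, we get
\begin{equation}\label{2.jensen}
 \delta\,\nu(1-\nu)(z-y)^2\le f(t,x)-\nu f(t,z)-(1-\nu)f(t,y)
 \le L\,\nu(1-\nu)(z-y)^2.
\end{equation}

\subsection{Lower solutions and the extreme solutions}
The {\em defect\/} of a locally bounded Borel function $u$ on an interval is
\[
 D_u(t):=u(t)-\int_{t_0}^t f(l,u(l))\,dl\,,
\]
where the choice of $t_0$ is irrelevant. We call $u$ a {\em lower\/}
(resp.~{\em upper\/}) {\em solution\/} of \eqref{2.ecu} if $D_u$ is nonincreasing
(resp.~nondecreasing). If $u$ is locally absolutely continuous, being a lower
solution means $u'\le f(t,u)$. Clearly, a lower solution remains so if $f$ is
increased along its graph.

The {\em reflection\/} which replaces $f(t,x)$ by $f(-t,-x)$ and $u(t)$ by
$-u(-t)$ preserves {\bf H1}--{\bf H3}, solutions and lower solutions. It reverses
time and order, and it interchanges attractive and repulsive solutions. This will
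save half of each proof.

\begin{lema}\label{2.comp}
Let $u$ be a lower or upper solution and $x$ a solution on $[s,t]$, and let
$E(l):=\exp\big(-\int_s^l f[u,x]\big)$. Then,
\begin{equation}\label{2.stieltjes}
 E(t)\,\big(u(t)-x(t)\big)-\big(u(s)-x(s)\big)=\int_s^t E\,dD_u\,,
\end{equation}
a Riemann--Stieltjes integral. In particular, if $u$ is a lower solution and
$u(s)\le x(s)$, then $u(t)\le x(t)$.
\end{lema}
\begin{proof}
The function $v:=u-x-D_u$ is absolutely continuous, with $v'=f[u,x]\,(u-x)$.
Hence $(Ev)'=-E'D_u$. The increment of $E\,(u-x)=ED_u+Ev$ on $[s,t]$ is therefore
$[ED_u]_s^t-\int_s^tE'D_u\,dl$, which equals $\int_s^tE\,dD_u$ by integration by
parts.
\end{proof}

Fix $\rho>0$ with $f(t,x)\le-1$ for $|x|\ge\rho$. A solution has slope at most
$-1$ while it is above $\rho$, so that
\begin{equation}\label{2.bound}
 x(t,s,x_0)\le\max\{\rho,\;x_0-(t-s)\}\quad\text{for $t\ge s$}
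\end{equation}
as long as it exists. Thus, forward in time, a solution exists and is bounded as
long as it is bounded from below. By reflection, backward in time it exists and is
bounded as long as it is bounded from above.

\begin{lema}\label{2.extreme}
Assume that \eqref{2.ecu} has a bounded lower solution on $\R$. Then, it has
solutions $a$ and $r$ with $-\rho\le r\le a\le\rho$ on $\R$ such that:
\begin{itemize}
\item[\rm(i)] every bounded lower solution $u$ on a half-line $(-\infty,T]$
satisfies $u\le a$, and every one on a half-line $[T,\infty)$ satisfies $u\ge r$.
In particular, $a$ and $r$ are the largest and the smallest bounded solutions.
\item[\rm(ii)] If $\kappa>0$ and $u$ is a bounded lower solution on $\R$ of
$x'=f(t,x)-\kappa$, then $r+\eta\le u\le a-\eta$ for some $\eta>0$.
\end{itemize}
\end{lema}
\begin{proof}
(i) Let $u$ be a lower solution on $(-\infty,T]$ with $|u|\le K$. Lemma
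\ref{2.comp} and \eqref{2.bound} give $u(s)\le x(s,s-K,K)\le\rho$ for all
$s\le T$, and then
\[
 u(t)\le x(t,s,\rho)\le\rho\quad\text{for $s\le t\le T$}\,.
\]
Applied to the lower solution of the hypothesis, this shows that $x(t,s,\rho)$
exists and is uniformly bounded for all $t\ge s$. It does not increase as $s$
decreases, since $x(s,s',\rho)\le\rho$ for $s'<s$. By dominated convergence in the
integral equation, $a(t):=\lim_{s\to-\infty}x(t,s,\rho)$ is a solution, and
$u\le a\le\rho$ for every $u$ as above. Reflection provides $r$.

(ii) By {\bf H1}, $f(t,u)-\kappa\le f(t,u\pm\eta)$ for a small $\eta>0$. So
$u\pm\eta$ are lower solutions of \eqref{2.ecu}, and (i) applies to them.
\end{proof}

\subsection{Characterization of the attractor-repeller pair}
The next result contains \cite[Theorem 3.4]{lno}. Conditions (d) and (e) are added
because they close the cycle of implications.

\begin{teor}\label{2.main}
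Assume that \eqref{2.ecu} has a bounded solution, and let $a$ and $r$ be given by
Lemma {\rm\ref{2.extreme}}. These conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $a$ and $r$ are uniformly separated, that is, $\inf_\R(a-r)>0$.
\item[\rm(b)] $a$ is hyperbolic attractive and $r$ is hyperbolic repulsive.
\item[\rm(c)] There are two different hyperbolic solutions.
\item[\rm(d)] There is a hyperbolic solution.
\item[\rm(e)] For some $\kappa>0$, $x'=f(t,x)-\kappa$ has a bounded lower solution
on $\R$.
\end{itemize}
If they hold, $(a,r)$ is called an {\em attractor-repeller pair}, and:
\begin{itemize}
\item[\rm(i)] let $(k_a,\beta_a)$ and $(k_r,\beta_r)$ be any dichotomy pairs for
$a$ and $r$, let $\delta$ and $L$ correspond to $J=[-\rho,\rho]$, and let
$C_\ep:=\max\{1,2\rho/\ep\}^{L/\delta}$ for $\ep>0$. Then,
\[
 |a(t)-x(t,s,x_0)|\le C_\ep\,k_a\,e^{-\beta_a(t-s)}\,|a(s)-x_0|
\]
if $x_0\ge r(s)+\ep$ and $t\ge s$, and
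\[
 |r(t)-x(t,s,x_0)|\le C_\ep\,k_r\,e^{\beta_r(t-s)}\,|r(s)-x_0|
\]
if $x_0\le a(s)-\ep$ and $t\le s$. The first inequality holds without $C_\ep$ if
$x_0\ge a(s)$, and so does the second one if $x_0\le r(s)$.
\item[\rm(ii)] The only hyperbolic solutions are $a$ and $r$, and they form the
only pair of uniformly separated bounded solutions.
\end{itemize}
\end{teor}
\begin{proof}
(a)$\Rightarrow$(b). Let $y<z$ be any bounded solutions such that $w:=z-y$ has
infimum $w_0>0$. By \eqref{2.dif}, $w'/w=f[y,z]$, and \eqref{2.conc} gives
\[
 f[z,z]+\delta w\le f[y,z]\le f[y,y]-\delta w\,.
\]
This is \eqref{1.key}. Integrating it, we obtain for $t\ge s$
\[
 \exp\int_s^t\! f_x(l,z)\,dl\le\frac{w(t)}{w(s)}\,e^{-\delta w_0(t-s)},\qquad
 \exp\int_t^s\! f_x(l,y)\,dl\le\frac{w(s)}{w(t)}\,e^{-\delta w_0(t-s)}.
\]
So $z$ is attractive and $y$ is repulsive, with dichotomy pair
$(\n{w}/w_0,\,\delta w_0)$.

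The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are obvious, and
(e)$\Rightarrow$(a) is Lemma \ref{2.extreme}(ii).

(d)$\Rightarrow$(e). By reflection, we may assume that the hyperbolic solution $b$
is attractive, with dichotomy pair $(k,\beta)$. The function
\[
 \varphi(t):=\int_{-\infty}^t\exp\Big(\int_s^t f_x(l,b(l))\,dl\Big)\,ds
\]
satisfies $0<\varphi\le k/\beta$ and $\varphi'=f[b,b]\,\varphi+1$. Let
$u:=b-\ep\varphi$ with $0<\ep\le1$, and let $L_1$ be the constant $L$ for
$J=[-\rho-k/\beta,\rho]$. By \eqref{2.conc},
\[
 u'-f(t,u)=\ep\varphi\,\big(f[b,u]-f[b,b]\big)-\ep\le L_1\,(\ep k/\beta)^2-\ep\,,
\]
and the last constant is negative if $\ep$ is small.

(i) Let $x_0>r(s)$. The solution $x:=x(\cdot,s,x_0)$ stays above $r$, so that it
exists for $t\ge s$, and \eqref{2.dif} yields
\[
 |a(t)-x(t)|=|a(s)-x_0|\,\exp\int_s^t f[a,x]\,.
\]
If $x_0\ge a(s)$, then $f[a,x]\le f[a,a]$, which gives the bound without $C_\ep$.
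Otherwise, $\nu:=(x-r)/(a-r)$ takes values in $(0,1)$, and \eqref{2.conc} and
\eqref{2.dif} show that
\[
 f[a,x]-f[a,a]\le L\,(a-x)\le\frac L\delta\,\big(f[r,x]-f[r,a]\big)
 =\frac L\delta\;\frac{\nu'}{\nu}\,.
\]
Hence $\exp\int_s^tf[a,x]\le\nu(s)^{-L/\delta}\,k_a\,e^{-\beta_a(t-s)}$, and
$\nu(s)\ge\ep/(2\rho)$ if $x_0\ge r(s)+\ep$. The bounds for $r$ follow by
reflection.

(ii) Let $b$ be attractive, with dichotomy pair $(k,\beta)$. Since $b\le a$, we
have $f[b,a]\le f[b,b]$, and hence $0\le a(t)-b(t)\le2\rho\,k\,e^{-\beta(t-s)}$
for all $s\le t$. So $b=a$. By reflection, a repulsive solution equals $r$.
Finally, the proof of (a)$\Rightarrow$(b) shows that any two uniformly separated
bounded solutions are hyperbolic, and so they are $r$ and $a$.
\end{proof}

\subsection{The saddle-node bifurcation}
We denote by $a_\lb$ and $r_\lb$ the extreme bounded solutions, if any, of
\begin{equation}\label{2.eculb}
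 x'=f(t,x)+\lb\,.
\end{equation}
Condition (e) leads directly to \cite[Theorem 3.5]{lno}.

\begin{teor}\label{2.bif}
Let $m$ satisfy $f(t,\cdot)\le m$ for almost all $t$. There is a unique
$\lb^*=\lb^*(f)$ such that \eqref{2.eculb} has bounded solutions if and only if
$\lb\ge\lb^*$. Moreover,
\begin{itemize}
\item[\rm(i)] $-m\le\lb^*\le\|f(\cdot,0)\|_{L^\infty}$, and
$\lb^*(f+\lb)=\lb^*(f)-\lb$.
\item[\rm(ii)] If $\lb^*\le\lb_1<\lb_2$, then
$r_{\lb_2}<r_{\lb_1}\le a_{\lb_1}<a_{\lb_2}$. As $\lb\to\infty$, $a_\lb\to\infty$
and $r_\lb\to-\infty$ uniformly on $\R$.
\item[\rm(iii)] For $\lb>\lb^*$, $(a_\lb,r_\lb)$ is an attractor-repeller pair.
For $\lb=\lb^*$, no solution is hyperbolic, and $\inf_\R(a_{\lb^*}-r_{\lb^*})=0$.
\end{itemize}
\end{teor}
\begin{proof}
Let $\Lambda$ be the set of values of $\lb$ with bounded solutions or,
equivalently by Lemma \ref{2.extreme}, with bounded lower solutions on $\R$. If a
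value is in $\Lambda$, so are the larger ones. The constant $0$ is a lower
solution for $\lb=\|f(\cdot,0)\|_{L^\infty}$, while for $\lb<-m$ every solution
satisfies $x'\le m+\lb<0$. So $\Lambda$ is a half-line whose infimum $\lb^*$
satisfies (i). Lemma \ref{2.extreme}(ii) gives the inequalities in (ii) for
$\lb_1<\lb_2$ in $\Lambda$. Hence, as $\lb\downarrow\lb^*$, $a_\lb$ decreases and
stays above $r_{\lb^*+1}$. By dominated convergence its limit is a bounded
solution, so that $\lb^*\in\Lambda$. The limits in (ii) hold because any given
constant is a lower solution for large $\lb$. Finally, \eqref{2.eculb} satisfies
(e) exactly when $\lb>\lb^*$, which proves (iii).
\end{proof}

\section{The dynamics of the transition equation}\label{3.sec}
Given a bounded Borel function $\Delta\colon\R\to\R$, the right-hand side of
\begin{equation}\label{3.ecu}
 x'=f(t,x-\Delta(t))=:f_\Delta(t,x)
\end{equation}
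satisfies {\bf H1}--{\bf H3}. According to whether $\lb^*(f_\Delta)$ is negative,
zero or positive, \eqref{3.ecu} has an attractor-repeller pair ({\sc Case A}),
bounded solutions but no hyperbolic ones ({\sc Case B}), or no bounded solutions
({\sc Case C}). The first and last cases persist under perturbation.

\begin{prop}\label{3.pers}
Let $\Delta_n$ be bounded Borel functions converging uniformly to $\Delta$. If
{\sc Case A} or {\sc Case C} holds for $\Delta$, then the same case holds for
$\Delta_n$ if $n$ is large. In {\sc Case A}, the attractor-repeller pairs
$(a_n,r_n)$ for $\Delta_n$ converge uniformly to the pair $(a,r)$ for $\Delta$.
\end{prop}
\begin{proof}
We can choose the same $\rho$, and the same $\delta$ on $J=[-\rho,\rho]$, for all
these equations. By {\bf H1},
$\ep_n:=\sup_{\R\times J}|f_{\Delta_n}-f_\Delta|\to0$. A bounded solution for
$\Delta_n$ is a lower solution of $x'=f_\Delta(t,x)+\ep_n$, so that its existence
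forces $\lb^*(f_\Delta)\le\ep_n$. This settles {\sc Case C}.

In {\sc Case A}, let $w_0:=\inf(a-r)$, fix $\theta\in(0,1/4]$, and take $n$ with
$\ep_n\le\delta\,\theta(1-\theta)\,w_0^2/4$. If $y$ and $z$ are bounded solutions
of one of the two equations and $z-y\ge w_0/2$, then \eqref{2.jensen} shows that
$y+\theta(z-y)$ and $z-\theta(z-y)$ are lower solutions of the other one. For
$(y,z)=(r,a)$, Lemma \ref{2.extreme} provides extreme solutions with
\[
 r_n\le r+\theta(a-r)\quad\text{and}\quad a_n\ge a-\theta(a-r)\,.
\]
So $a_n-r_n\ge w_0/2$, and $(a_n,r_n)$ is an attractor-repeller pair. Now we can
take $(y,z)=(r_n,a_n)$ to get the same inequalities with the two pairs
interchanged. Hence $\n{a_n-a}$ and $\n{r_n-r}$ are at most $2\rho\,\theta$.
\end{proof}

In the rest of the paper we assume, as in \cite{lno}, that the limits
$\gamma_\pm:=\lim_{t\to\pm\infty}\Delta(t)$ exist, as well as:

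\begin{hipo}\label{3.hipo}
There is an attractor-repeller pair $(\wit a,\wit r)$ for \eqref{2.ecu}.
\end{hipo}

Then $(\wit a+\gamma_\pm,\wit r+\gamma_\pm)$ are attractor-repeller pairs for the
limit equations $x'=f(t,x-\gamma_\pm)$. We denote the solutions of \eqref{3.ecu}
by $x_\Delta(t,s,x_0)$. The next result is the part of \cite[Theorem 4.4]{lno} on
which the criteria depend.

\begin{teor}\label{3.trans}
Equation \eqref{3.ecu} has maximal solutions $\ma$ and $\mr$, defined at least on
a negative and on a positive half-line respectively, such that:
\begin{itemize}
\item[\rm(i)] if $\ma(s)$ exists, then $x_\Delta(t,s,x_0)$ is bounded for $t\le s$
if and only if $x_0\le\ma(s)$. As $t\to-\infty$, $\ma(t)-\wit a(t)\to\gamma_-$,
and $x_\Delta(t,s,x_0)-\wit r(t)\to\gamma_-$ if $x_0<\ma(s)$.
\item[\rm(ii)] If $\mr(s)$ exists, then $x_\Delta(t,s,x_0)$ is bounded for
$t\ge s$ if and only if $x_0\ge\mr(s)$. As $t\to\infty$,
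$\mr(t)-\wit r(t)\to\gamma_+$, and $x_\Delta(t,s,x_0)-\wit a(t)\to\gamma_+$ if
$x_0>\mr(s)$.
\item[\rm(iii)] {\sc Case A} holds if and only if $\ma(s)>\mr(s)$ at some $s$ at
which both exist, and then the attractor-repeller pair is $(\ma,\mr)$.
\end{itemize}
\end{teor}
\begin{proof}
(i) Let $\Delta_n:=\Delta$ on $(-\infty,-n]$ and $\Delta_n:=\gamma_-$ elsewhere,
so that $\Delta_n\to\gamma_-$ uniformly. For large $n$, Proposition \ref{3.pers}
provides attractor-repeller pairs $(a_n,r_n)$, which converge uniformly to
$(\wit a+\gamma_-,\wit r+\gamma_-)$. By Lemma \ref{2.extreme}(i), $a_n$ is the
largest solution of \eqref{3.ecu} which is bounded on $(-\infty,T]$, for every
$T\le-n$. So there is one maximal solution $\ma$ of \eqref{3.ecu} which agrees
with $a_n$ on $(-\infty,-n]$ for all large $n$. This proves the assertion on
boundedness and the first limit.

Now let $x:=x_\Delta(\cdot,s,x_0)$ with $x_0<\ma(s)$. For large $n$ we have
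$x(-n)<a_n(-n)$, and Theorem \ref{2.main}(i) shows that $x(t)-r_n(t)\to0$ as
$t\to-\infty$. Therefore
\[
 \limsup_{t\to-\infty}|x(t)-\wit r(t)-\gamma_-|\le\n{r_n-\wit r-\gamma_-}\,,
\]
and we let $n\to\infty$. Assertion (ii) follows by reflection.

(iii) If $\ma(s)>\mr(s)$, then (i) and (ii) show that $\ma$ and $\mr$ are the
extreme bounded solutions, and that $(\ma-\mr)-(\wit a-\wit r)\to0$ as
$t\to\pm\infty$. Since $\ma-\mr$ is continuous and positive, its infimum is
positive, and Theorem \ref{2.main} applies. Conversely, by Lemma
\ref{2.extreme}(i), an attractor-repeller pair coincides with $(\ma,\mr)$.
\end{proof}

Thus, in {\sc Case A} the attractor of the past is connected with that of the
future: this is {\em tracking}. {\sc Case C} is called {\em tipping}.

\section{Rigorous criteria of tracking and tipping}\label{4.sec}
The criteria are particular cases of the following statement. Here and below, a
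hypothesis on a value of $\ma$ or $\mr$ includes the existence of that value.

\begin{teor}\label{4.main}
Let $b\colon[t_1,t_2]\to\R$ be a bounded Borel function, and define
\[
 \Phi(t):=\Delta(t)+b(t)-\int_{t_1}^tf(l,b(l))\,dl
 \quad\text{for $t\in[t_1,t_2]$}\,.
\]
\begin{itemize}
\item[\rm(i)] If $\Phi$ is nonincreasing, $\ma(t_1)-\Delta(t_1)\ge b(t_1)$ and
$\mr(t_2)-\Delta(t_2)<b(t_2)$, then \eqref{3.ecu} has an attractor-repeller pair.
\item[\rm(ii)] If $\Delta$ and $\Phi$ are nondecreasing, $b(t_1)=\wit a(t_1)$ and
$b(t_2)=\wit r(t_2)$, then \eqref{3.ecu} has at most one bounded solution, and it
has none if $\Phi$ is not constant.
\end{itemize}
\end{teor}
\begin{proof}
Observe that $\Phi$ is the defect of $u:=b+\Delta$ for equation \eqref{3.ecu}.

(i) By Lemma \ref{2.comp}, $\ma$ stays above $u$. So it exists up to $t_2$, with
$\ma(t_2)\ge u(t_2)>\mr(t_2)$, and Theorem \ref{3.trans}(iii) applies.

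(ii) Let $x$ be a bounded solution of \eqref{3.ecu}. Up to a constant, the defect
of $x-\Delta$ for \eqref{2.ecu} is $-\Delta$, which is nonincreasing. Hence
$\wit r\le x-\Delta\le\wit a$ by Lemma \ref{2.extreme}(i), and so
$u(t_1)\ge x(t_1)$ and $u(t_2)\le x(t_2)$. Now \eqref{2.stieltjes} reads
\[
 0\ge E(t_2)\big(u(t_2)-x(t_2)\big)-\big(u(t_1)-x(t_1)\big)
 =\int_{t_1}^{t_2}E\,d\Phi\ge0\,.
\]
Therefore $x(t_1)=u(t_1)$, which determines $x$; and, since $E$ is continuous and
positive, $\Phi$ is constant.
\end{proof}

From now on, $\G\colon\R\to\R$ is continuous and has finite limits at
$\pm\infty$. Let $\G^0:=\G$ and, for $h>0$, let $\G^h:=\G(jh)$ on $[jh,(j+1)h)$
for each $j\in\Z$. We consider
\begin{equation}\label{4.ecu}
 x'=f(t,x-\G^h(t))\,,
\end{equation}
and call $\ma_h$ and $\mr_h$ its solutions given by Theorem \ref{3.trans}. We also
write
\[
 w:=\wit a-\wit r\qquad\text{and}\qquad
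 b^\nu:=\nu\,\wit a+(1-\nu)\,\wit r\quad\text{for $\nu\in[0,1]$}\,.
\]
For fixed $\nu\in(0,1)$, Theorem \ref{3.trans} shows that $\ma_h-\G>b^\nu$ near
$-\infty$ and $\mr_h-\G<b^\nu$ near $+\infty$. So the endpoint conditions of the
tracking criteria below can always be met.

\subsection{Piecewise constant transitions}
The next result consists of Theorems 5.4 and 5.10 of \cite{lno}. Recall that
$x(t,s,x_0)$ refers to the unperturbed equation \eqref{2.ecu}.

\begin{coro}\label{4.step}
Take $h>0$, integers $j_0<j_1$, and $\nu_{j_0},\dots,\nu_{j_1}\in[0,1]$. For
$j_0\le j<j_1$, let
\[
 \sigma_j:=\G((j+1)h)-\G(jh)+b^{\nu_{j+1}}((j+1)h)
 -x\big((j+1)h,jh,b^{\nu_j}(jh)\big)\,.
\]
\begin{itemize}
\item[\rm(i)] If $\sigma_j\le0$ for all $j$,
$\ma_h(j_0h)-\G(j_0h)\ge b^{\nu_{j_0}}(j_0h)$ and
$\mr_h(j_1h)-\G(j_1h)<b^{\nu_{j_1}}(j_1h)$, then \eqref{4.ecu} has an
attractor-repeller pair.
\item[\rm(ii)] If $\G$ is nondecreasing, $\nu_{j_0}=1$, $\nu_{j_1}=0$ and
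$\sigma_j\ge0$ for all $j$, then \eqref{4.ecu} has no attractor-repeller pair. It
has no bounded solutions if, moreover, some $\sigma_j$ is positive.
\end{itemize}
\end{coro}
\begin{proof}
Define $b(t):=x(t,jh,b^{\nu_j}(jh))$ on $[jh,(j+1)h)$ for $j_0\le j<j_1$, and
$b(j_1h):=b^{\nu_{j_1}}(j_1h)$. These solutions exist, since they lie between
$\wit r$ and $\wit a$. For $\Delta=\G^h$, the function $\Phi$ is constant on each
$[jh,(j+1)h)$ and jumps by $\sigma_j$ at $(j+1)h$. Apply Theorem \ref{4.main} on
$[j_0h,j_1h]$.
\end{proof}

\subsection{Continuous transitions}
Here we let $\nu$ vary continuously with time. Define
\[
 G(t,\nu):=f(t,b^\nu(t))-\nu f(t,\wit a(t))-(1-\nu)f(t,\wit r(t))\,.
\]
By \eqref{2.jensen},
$\delta\,\nu(1-\nu)\,w^2(t)\le G(t,\nu)\le L\,\nu(1-\nu)\,w^2(t)$.

\begin{coro}\label{4.cont}
Let $\G$ and $\nu\colon[t_1,t_2]\to[0,1]$ be absolutely continuous on
$[t_1,t_2]$, and let $Q(t):=G(t,\nu(t))-\nu'(t)\,w(t)$.
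\begin{itemize}
\item[\rm(i)] Assume that $\G'\le Q$ on $[t_1,t_2]$,
$\ma_0(t_1)-\G(t_1)\ge b^{\nu(t_1)}(t_1)$ and
$\mr_0(t_2)-\G(t_2)<b^{\nu(t_2)}(t_2)$. Then, there is $h_*>0$ such that
\eqref{4.ecu} has an attractor-repeller pair for $0\le h\le h_*$.
\item[\rm(ii)] Assume that $\G$ is nondecreasing on $\R$, $\nu(t_1)=1$,
$\nu(t_2)=0$, and $\G'\ge Q$ on $[t_1,t_2]$, strictly on a set of positive
measure. Then, there is $h_*>0$ such that \eqref{4.ecu} has no bounded solutions
for $0\le h\le h_*$.
\end{itemize}
\end{coro}
\begin{proof}
The function $b(t):=b^{\nu(t)}(t)$ satisfies
\[
 b'=\nu'w+\nu f(t,\wit a)+(1-\nu)f(t,\wit r)=f(t,b)-Q\,.
\]
So $\Phi'=\G'-Q$ for $\Delta=\G$, and Theorem \ref{4.main} proves both assertions
for $h=0$. Since $\G$ is uniformly continuous, $\n{\G^h-\G}\to0$ as $h\to0$, and
Proposition \ref{3.pers} extends them to small $h$.
\end{proof}

\begin{nota}
Let $f(t,x)=-x^2+p(t)$ with $p\in L^\infty$. Then $\delta=L=1$, so that
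$G=\nu(1-\nu)\,w^2$. For $\alpha\in[0,1/2]$, the affine function
$\nu(t):=\frac12+\alpha\,\frac{t_1+t_2-2t}{t_2-t_1}$ goes from $1/2+\alpha$ to
$1/2-\alpha$, and
\[
 Q(t)=\left(\frac14-\frac{\alpha^2(t_1+t_2-2t)^2}{(t_2-t_1)^2}\right)w^2(t)
 +\frac{2\alpha}{t_2-t_1}\,w(t)\,.
\]
With this choice, Corollary \ref{4.cont}(i) gives \cite[Theorem 6.7(i)]{lno} for
$\alpha=0$ and \cite[Theorem 6.8]{lno} for $0<\alpha<1/2$, and Corollary
\ref{4.cont}(ii) gives \cite[Theorem 6.9]{lno} for $\alpha=1/2$. Those theorems
assume in addition that $\G$ is $C^2$ on $[t_1,t_2]$ and that the inequalities are
strict.
\end{nota}

It remains to prove \cite[Theorem 6.7(ii)]{lno}, on total tracking on the hull of
$p$. This hull, which is needed only to state the result, is the set $\Omega_p$ of
those $q\in L^\infty$ for which there is a sequence $(s_n)$ with
$\int_s^tp(l+s_n)\,dl\to\int_s^tq(l)\,dl$ for all rational $s<t$.

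\begin{prop}\label{4.hull}
Let $f(t,x)=-x^2+p(t)$ and $w_0:=\inf w$. Assume that $\G$ is locally absolutely
continuous, with $\G'\le w_0^2/4-\kappa$ on $\R$ for some $\kappa>0$. Then, there
is $h_*>0$ such that $x'=-(x-\G^h(t))^2+q(t)$ has an attractor-repeller pair for
all $q\in\Omega_p$ and $0\le h\le h_*$.
\end{prop}
\begin{proof}
The function $b:=b^{1/2}$ is bounded and Lipschitz, with $b'=-b^2+p-w^2/4$. Choose
$h_*>0$ such that $\ep_h:=\n{\G-\G^h}$ satisfies
$\ep_h\,(2\n{b}+\ep_h)\le\kappa/2$ for $h\le h_*$. Given $q$ and $(s_n)$, the
Arzel\`a--Ascoli theorem provides a subsequence of $b(\cdot+s_n)$ which converges
locally uniformly to a Lipschitz function $c$ with $\n{c}\le\n{b}$. Integrating
between rational times and taking limits, we get $c'\le-c^2+q-w_0^2/4$. Hence the
bounded function $u:=c+\G$ satisfies
\[
 u'\le-c^2+q-\kappa\le-(u-\G^h)^2+q-\kappa/2
\]
for $h\le h_*$. Lemma \ref{2.extreme} provides bounded solutions, and condition
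(e) of Theorem \ref{2.main} holds.
\end{proof}

\end{document}
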